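\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\affg}{\widehat{\mathfrak{g}}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\LZ}{\mathcal{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Wey}{\mathbb{V}}
\newcommand{\Sim}{\mathbb{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lam}{\lambda}
\newcommand{\vac}{|0\rangle}
\newcommand{\semiinf}{\frac{\infty}{2}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
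\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\title{A short construction of the chiral algebras of class $\mathcal{S}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Arakawa's theorem on the genus zero chiral algebras of class $\mathcal S$. For every simply connected complex semisimple group, exactly one family of vertex algebras has the prescribed cap and cylinder and is closed under gluing. Its members are simple and conformal, with explicit central charges and characters. The proof rests on one explicit homomorphism, which recovers a vertex algebra at the critical level from its Drinfeld-Sokolov reduction. Gluing then follows from the exactness of the reduction. Associated varieties are not treated.
\end{abstract}

\maketitle

\section{Introduction}

Fix a simply connected complex semisimple group $G$ of rank $r$, with Lie algebra $\g$ and Killing form $\kappa_\g$. We write $\affg$ for the affine Kac-Moody algebra at the critical level $\kappa_c=-\kappa_\g/2$, and $\KL$ for the category of graded smooth $\affg$-modules on which $\g[t]$ acts locally finitely. It contains the Weyl modules $\Wey_\lam$, $\lam\in P_+$, and $\Wey_0=V^{\kappa_c}(\g)$ is a vertex algebra.

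A \emph{vertex algebra object in} $\KL^{\otimes b}$ is a vertex algebra with $b$ commuting homomorphisms from $\Wey_0$, and a grading that makes it an object of $\KL$ for each of them. These homomorphisms are its \emph{moment maps}, or \emph{punctures}, and isomorphisms are required to respect them. The algebra $\D$ of chiral differential operators on $G$ is an example with $b=2$. The principal Drinfeld-Sokolov reduction $\Psi=H^0_{DS}$ closes a puncture. Two punctures are glued by
\[
M\circ N=H^{\semiinf+\bullet}(\affg_{-\kappa_\g},\g,M\otimes\theta^*N),
\]
where $\theta$ is the diagram automorphism given by $-w_0$. The twist by $\theta$ only puts all punctures on the same footing, and it can be omitted (Remark \ref{Rem:theta}).

In this article we give a new proof of the main theorem of \cite{Ara18}.

\begin{Th}[Arakawa]\label{Th:main}
There are vertex algebra objects $\V_b$ in $\KL^{\otimes b}$, $b\geq1$, such that
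\begin{align}
&\V_1\cong\Psi(\D),\qquad \V_2\cong\D,\label{eq:initial}\\
&H^{\semiinf+i}(\affg_{-\kappa_\g},\g,\V_b\otimes\theta^*\V_{b'})\cong\delta_{i,0}\V_{b+b'-2}\qquad(b+b'\geq3),\label{eq:gluing}
\end{align}
whichever punctures are glued. The family is unique up to isomorphism, even if \eqref{eq:gluing} is imposed only for the last puncture of $\V_b$ and the first of $\V_{b'}$. Each $\V_b$ is simple and conformal, with central charge
\begin{equation}\label{eq:cc}
b\dim\g-(b-2)r-24(b-2)\langle\rho,\rho^\vee\rangle
\end{equation}
and character
\begin{equation}\label{eq:char}
\sum_{\lam\in P_+}\left(\frac{q^{\langle\lam,\rho^\vee\rangle}\prod_{n\geq1}(1-q^n)^r}{\prod_{\alpha\in\Delta_+}(1-q^{\langle\lam+\rho,\alpha^\vee\rangle})}\right)^{b-2}\prod_{k=1}^b\ch\Wey_\lam(q,z_k).
\end{equation}
For $b\geq3$ it is conical: its weights are nonnegative and its weight zero space is $\C$.
\end{Th}

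Here $z_1,\dots,z_b$ lie in a maximal torus $T$. We prove \eqref{eq:char} one summand at a time, which is also its meaning for $b\leq2$.

For simply laced $G$, these algebras were predicted in \cite{BLL,BPRvR} as the images of the theories of class $\mathcal S$ under the 4d/2d duality. Following the classical construction of Ginzburg and Kazhdan \cite{GK}, Arakawa built them by joining copies of $\W=\Psi(\D)$ along the Feigin-Frenkel center, and he showed that this operation inverts $\Psi$. Beem and Nair \cite{BN} review his method and extend it to twisted punctures. Earlier, Frenkel and Gaitsgory \cite{FG09} had shown that $\Psi$ identifies spherical modules with sheaves on unramified opers. We do not use their equivalence, nor any statement proved in \cite{Ara18}. Our main inputs are Theorems \ref{Th:DS} and \ref{Th:cdo}, which collect older facts about Weyl modules and about $\D$.

We keep Arakawa's construction. We also take from him the idea of bounding it through its $t\g[t]$-invariants, and that of obtaining simplicity and characters by closing punctures. The verification is shortened in four places.
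\begin{enumerate}
\item The inversion isomorphism is written down on $\g[t]$-invariant vectors, see \eqref{eq:eta}. No double complex is involved.
\item Both parts of \eqref{eq:gluing} are checked after closing all the other punctures. This uses only that $\Psi$ is exact and faithful, and it replaces Poisson reduction on arc spaces, Weyl and dual Weyl flags, and the associated spectral sequences.
\item The algebra $\OO(G)$ is found inside the join of two copies of $\W$ by evaluation at a single point.
\item With suitable generators of the center, the obvious conformal vector is a cocycle and needs no correction.
\end{enumerate}

A second theorem of \cite{Ara18} identifies the associated variety of $\V_b$ with the Moore-Tachikawa variety of \cite{BFN}. \emph{That theorem is not reproved here.} The argument given for it starts from $\V_2\cong\D$ and $\Psi(\V_{b+1})\cong\V_b$, both of which we obtain, and compares the two varieties over the regular locus of a moment map. We have no independent proof of the passage from this locus to the whole variety.

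The plan is the following. Section \ref{sec:DS} concerns the functor $\Psi$, and Section \ref{sec:cdo} the algebras $\D$ and $\W$. In Section \ref{sec:star} we invert $\Psi$. Section \ref{sec:S} deduces Theorem \ref{Th:main}.

\section{Feigin-Frenkel center and Drinfeld-Sokolov reduction}\label{sec:DS}

Put $|\lam|=\langle\lam,\rho^\vee\rangle$. Let $V_\lam$ be the irreducible $\g$-module, $\Wey_\lam$ the induced $\affg$-module with $V_\lam$ in weight $0$, and $\Sim_\lam$ its simple graded quotient. Gradings take values in $\frac12\Z$; a $\C$-graded module is brought to this form by shifting each coset of $\Z$. Submodules are graded. A module is \emph{ordinary} if its weights are bounded below and its weight spaces are finite-dimensional. Every $M\in\KL$ is a union of ordinary submodules. Since $t\g[t]$ acts locally nilpotently,
\begin{equation}\label{eq:lower}
\text{if $M$ is nonzero in weight $d$, then $M^{t\g[t]}$ is nonzero in a weight $\leq d$.}
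\end{equation}

The center $\z=\Wey_0^{\g[t]}$ is freely generated by vectors $P_1,\dots,P_r$ of weights $d_i+1$, where the $d_i$ are the exponents. It is isomorphic to the algebra of functions on opers on the disc, compatibly with the vector fields $L_n$, $n\geq-1$ \cite{FF}, \cite[Chapter 4]{Fre}. The coefficients of an oper in canonical form are projective connections and higher differentials. Taking them as generators, we have
\begin{equation}\label{eq:primary}
L_nP_i\in\C\vac\qquad(n\geq1).
\end{equation}
Set
\[
\LZ=\C[P_{i,(n)}\mid n\in\Z],\qquad \LZ_-=\C[P_{i,(n)}\mid n<0],
\]
and let $\m$ be the augmentation ideal of $\LZ_-$. By a \emph{$\LZ$-module} we mean a graded module that is a union of submodules with weights bounded below.

The algebra $\LZ$ acts on each $M\in\KL$ by $\affg$-endomorphisms. Its modes of degree zero act on $M^{t\g[t]}$ through generators of the center of $U(\g)$. Their generalized eigenspaces therefore give a decomposition $M=\bigoplus_{\lam\in P_+}M_{[\lam]}$, and the simple subquotients of $M_{[\lam]}$ are shifts of $\Sim_\lam$.

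Let $\chi\in\g^*$ be $1$ on the simple root vectors and $0$ on the Cartan subalgebra and the other root spaces. The functor $\Psi$ is the zeroth cohomology of the Drinfeld-Sokolov complex for $\chi$, graded by $L_0-\rho^\vee_{(0)}$. It commutes with direct limits, and $\LZ$ acts on $\Psi(M)$ by functoriality. If $V$ is a vertex algebra object in $\KL$, then $\Psi(V)$ is a vertex algebra and $u\mapsto[u]$ is a homomorphism $V^{\g[t]}\to\Psi(V)$. Taking the coefficient of the ghost vacuum defines a natural map
\[
\ev\colon\Psi(M)\to M\big/\operatorname{span}\{(x_{(-n)}-\delta_{n,1}\chi(x))m\mid x\in\g,\ n\geq1,\ m\in M\}.
\]
If $M$ is induced from a $\g[t]$-module $E$, the target is $E$.

Put $F_\lam=\Psi(\Wey_\lam)$, and let $\z_\lam$ be the image of $\LZ$ in $\operatorname{End}\Wey_\lam$. The following is stated in the references for simple $\g$, and extends one simple factor at a time.

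\begin{Th}\label{Th:DS}
\begin{enumerate}
\item \textup{(\cite{FG10,Ara15})} The functor $\Psi$ is exact on $\KL$.
\item \textup{(\cite{FG10})} The algebra $\z_\lam$ is a graded polynomial algebra with
\[
\ch\z_\lam=\prod_{\alpha\in\Delta_+}(1-q^{\langle\lam+\rho,\alpha^\vee\rangle})\Big/\prod_{n\geq1}(1-q^n)^r.
\]
The $\z_\lam$-module $F_\lam$ is free on one generator of weight $-|\lam|$. In particular $\Psi(\Wey_0)=\z$.
\item \textup{(\cite{Ara15})} The module $F_\lam$ is free over $\LZ_-$, and $\ev$ induces an isomorphism $F_\lam/\m F_\lam\cong V_\lam$, where $V_\lam$ is graded by $-\rho^\vee$.
\end{enumerate}
\end{Th}

Part (3) is the case $M=\Wey_\lam$ of the theorem that $\gr\Psi(M)$ is the restriction of $\gr M$ to the arc space of the Kostant slice through $\chi$.

\begin{Lem}\label{Lem:exchange}
Reduction at one puncture commutes with reduction and with semi-infinite cohomology taken at other punctures. For vertex algebras the resulting isomorphisms are multiplicative.
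\end{Lem}

\begin{proof}
The complexes in question are formed by tensoring with vector spaces and taking kernels, and $\Psi$ commutes with both operations. For a complex $C$ in $\KL$, exactness gives $H^\bullet(\Psi(C))\cong\Psi(H^\bullet(C))$. This isomorphism is induced by the maps from the cocycles to $C$ and to $H^\bullet(C)$. Both are homomorphisms when $C$ is a differential graded vertex algebra.
\end{proof}

The same proof applies to the complex of Section \ref{sec:star}. For an ordinary module $M=M_{[\lam]}$ and any $d$, induction on the dimension of the part of weight $<d$ shows that
\begin{equation}\label{eq:devissage}
\parbox{0.8\textwidth}{$M$ has a finite filtration each of whose factors either is a shift of $\Sim_\lam$ or has weights $\geq d$.}
\end{equation}

\begin{Lem}\label{Lem:simple}
\begin{enumerate}
\item If $M=M_{[\lam]}$ has weights $\geq d$, then $\Psi(M)$ has weights $\geq d-|\lam|$.
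\item The space $\Psi(\Sim_\lam)$ is one-dimensional of weight $-|\lam|$, and $\Psi$ is faithful. Moreover $\Sim_\lam=\Wey_\lam/(\z_\lam)_+\Wey_\lam$, where $(\z_\lam)_+$ is the augmentation ideal.
\item If $M=M_{[\lam]}$, then $\ch M(q,z)=q^{|\lam|}\ch\Sim_\lam(q,z)\,\ch\Psi(M)(q)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Filter $M$ by the submodules generated in weights $\leq n$. The factors are quotients of sums of copies of $\Wey_\lam$ shifted by at least $d$. Now apply Theorem \ref{Th:DS} (1), (2).

(2) The maximal submodule of $\Wey_\lam$ has positive weights, so by (1) the generator of $F_\lam$ survives in $\Psi(\Sim_\lam)$. As $(\z_\lam)_+$ kills $\Sim_\lam$, it spans $\Psi(\Sim_\lam)$. Every nonzero module has a simple subquotient, so the exact functor $\Psi$ is faithful. Finally, $\Psi$ turns the surjection $\Wey_\lam/(\z_\lam)_+\Wey_\lam\to\Sim_\lam$ into an isomorphism, so the kernel is zero.

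(3) For ordinary $M$ this follows from (1), (2) and \eqref{eq:devissage}. The general case follows by taking unions, with infinite coefficients allowed.
\end{proof}

The Gorenstein property behind the next lemma is due to Feigin, Frenkel and Rybnikov \cite{FFR}. We obtain it by counting generators.

\begin{Lem}\label{Lem:dual}
The graded $\LZ$-module $F_\lam^\vee=\Hom_{\LZ_-}(F_\lam,\LZ_-)$ is isomorphic to $F_\lam$.
\end{Lem}

\begin{proof}
The algebra $B=\z_\lam/\m\z_\lam$ is finite-dimensional by Theorem \ref{Th:DS}. For large $n$, each of the polynomial algebras $\LZ_-$ and $\z_\lam$ has $r$ generators in every degree $>n$, and $s=rn-|\Delta_+|$ generators in degrees $\leq n$. Take $n$ so large that $B$ vanishes in degrees $>n$. In these degrees the generators of $\LZ_-$ span the indecomposables of $\z_\lam$, so they can be used as generators of $\z_\lam$. Thus $B$ is a finite-dimensional quotient of a polynomial ring in $s$ variables by $s$ elements. It is therefore Gorenstein, that is, its linear dual is a cyclic module.

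It follows that $F_\lam^\vee/\m F_\lam^\vee=(F_\lam/\m F_\lam)^*$ is cyclic over $\z_\lam$. Its generator has weight $-|\lam|$, because the top weight of $V_\lam$ is $|\lam|$. The graded Nakayama lemma gives a surjection $F_\lam\to F_\lam^\vee$. It is bijective, since both sides are free over $\LZ_-$ of the same finite rank.
\end{proof}

\section{Chiral differential operators and the equivariant affine $W$-algebra}\label{sec:cdo}

Let $J=G[[t]]$, and let $\Ind$ denote induction from $\g[[t]]$ to $\affg$. The vertex algebra $\D=\Ind\OO(J)$ is the universal one generated by the currents $\pi_L(x)$, $x\in\g$, and by commuting fields $f\in\OO(G)$, subject to
\begin{equation}\label{eq:relations}
f_{(-1)}f'=ff',\qquad \pi_L(x)(z)f(w)\sim\frac{(x_Lf)(w)}{z-w}.
\end{equation}
Here $x_L$ is the left invariant vector field, and $1\in\OO(G)$ is the vacuum. Zhu's $C_2$-algebra of $\D$ is $\OO(T^*G)$.

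\begin{Th}\label{Th:cdo}
\begin{enumerate}
\item \textup{(\cite{GMS,AG})} There is a second moment map $\pi_R$, commuting with $\pi_L$, which extends the other translation action of $\g[[t]]$ on $\OO(J)$. The inversion of $G$ induces an automorphism of $\D$ that exchanges $\pi_L$ and $\pi_R$.
\item \textup{(\cite{GMS,Zhu,AM})} The vertex algebra $\D$ is simple and conformal of central charge $2\dim\g$. It is nonnegatively graded with $\D_0=\OO(G)$, and the currents are primary of weight $1$.
\item \textup{(\cite{FG04}, see \cite[\S2]{FG09})} The maps $\pi_1=\pi_L$ and $\pi_2=\pi_R\circ\theta$ agree on $\z$.
\item \textup{(\cite{AG})} For $M\in\KL$, glued to $\D$ along $\pi_2$, the maps
\[
M\xrightarrow{\ \nu\ }(\OO(J)\otimes\theta^*M)^{\g[t]}\subset(\D\otimes\theta^*M)^{\g[t]}\longrightarrow\D\circ M
\]
compose to an isomorphism of $\affg$-modules. Here $\nu(m)$ is the function $g\mapsto gm$, and the last map tensors an invariant vector with the ghost vacuum. In particular $\D\circ M$ lies in degree zero.
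\end{enumerate}
\end{Th}

From now on the punctures of $\D$ are $\pi_1$ and $\pi_2$. They are exchanged by the composite of the inversion with $\theta$, and $\OO(G)=\bigoplus_\lam V_\lam\otimes V_\lam$ for these two actions. If $M$ is a vertex algebra object, all the maps in (4) are homomorphisms. For $\nu$ this holds because its inverse is evaluation at $1\in J$.

Let $\W$ be the reduction of $\D$ at $\pi_1$, with moment map $\pi_2$. By (3), the actions of $\LZ$ on $\W$ coming from $\pi_1$ and from $\pi_2$ coincide. Lemma \ref{Lem:exchange} and (4) give a natural isomorphism
\begin{equation}\label{eq:cap}
\W\circ M\cong\Psi(\D\circ M)\cong\Psi(M).
\end{equation}
It is $\LZ$-linear for the action on the factor $\W$, it is multiplicative for vertex algebras, and it sends the class of $\vac\otimes u$ to $[u]$ for $u\in M^{\g[t]}$.

\begin{Pro}\label{Pro:W}
\begin{enumerate}
\item The module $\W$ is flat over $\LZ_-$, and each $\W_{[\lam]}$ has weights bounded below. For every $\LZ_-$-module $N$, the map $N\to\W\otimes_{\LZ_-}N$, $n\mapsto\vac\otimes n$, is injective, and
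\[
(\W\otimes_{\LZ_-}N)^{t\g[t]}=\bigoplus_{\lam\in P_+}V_\lam\otimes(F_\lam\otimes_{\LZ_-}N).
\]
\item There is a linear form $\varphi$ on $\W$ with $\varphi(\vac)=1$, $\varphi(\m\W)=0$ and
\begin{equation}\label{eq:point}
\varphi(a_{(n)}a')=\delta_{n,-1}\varphi(a)\varphi(a')\qquad(n<0),
\end{equation}
which induces a perfect pairing between $V_\lam$ and $F_\lam/\m F_\lam$ for every $\lam$.
\end{enumerate}
\end{Pro}

\begin{proof}
(1) The functor $E\mapsto\Psi(\Ind E)$ on graded rational $J$-modules is exact, and it sends $V_\lam$ to the free $\LZ_-$-module $F_\lam$. Every $E$ is a union of finite-dimensional submodules, so all its values are flat. Hence $E\mapsto\Psi(\Ind E)\otimes_{\LZ_-}N$ is exact as well. Applying this functor to $\C\subset\OO(J)$ gives the injectivity.

The Lie algebra $t\g[t]$ is generated by $t\g$, and $\pi_2(t\g)$ defines an exact sequence
\[
0\to\OO(G)\to\OO(J)\to\OO(J)\otimes(t\g)^*
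\]
of modules for $\pi_1$. Applying the same functor to it gives the invariants. The lower bound on weights is Lemma \ref{Lem:simple} (1) for $\D_{[\lam]}$.

(2) Let $\varphi$ be $\ev\colon\W\to\OO(J)$ followed by evaluation at $1$. The $C_2$-algebra of the Drinfeld-Solokov complex of $\D$ is the tensor product of $\OO(T^*G)$ with an exterior algebra. On cochains, $\varphi$ is its character given by the point $(1,\chi)\in T^*G$ and by setting the ghosts to zero. This proves \eqref{eq:point}. Theorem \ref{Th:DS} (3) gives $\varphi(P_i)=0$, hence $\varphi(\m\W)=0$. It also gives the last claim, because $\ev$ is natural and evaluation at $1$ is a perfect pairing on $V_\lam\otimes V_\lam\subset\OO(G)$.
\end{proof}

\section{The functor $\W\star{?}$}\label{sec:star}

For $\LZ$-modules $M$ and $N$ put
\[
M\star N=\{u\in M\otimes_{\LZ_-}N\mid (P\otimes1)u=(1\otimes P)u\text{ for all }P\in\LZ\}.
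\]
The functor $N\mapsto\W\star N$ takes values in $\KL$. It commutes with direct sums and unions, and it is left exact because $\W$ is flat. Lemma \ref{Lem:dual} gives
\[
F_\lam\star N=\Hom_\LZ(F_\lam^\vee,N)\cong\Hom_\LZ(F_\lam,N).
\]
So, by Proposition \ref{Pro:W}, there is a graded isomorphism
\begin{equation}\label{eq:inv}
(\W\star N)^{t\g[t]}\cong\bigoplus_{\lam\in P_+}V_\lam\otimes\Hom_\LZ(F_\lam,N).
\end{equation}

Ghosts are needed only to equip $\W\star N$ with a product and a conformal vector. Let $\Lambda$ be the vertex superalgebra of $r$ pairs of free fermions $\psi_i,\psi_i^*$, of weights $d_i+1,-d_i$ and cohomological degrees $-1,1$. Its weights are bounded below and its weight spaces are finite-dimensional. As in \cite{Ara18}, consider $\W\otimes N\otimes\Lambda$ with the differential
\[
Q_{(0)}=\sum_{i=1}^r\sum_{n\in\Z}p_{i,(n)}\psi^*_{i,(-n-1)},\qquad p_i=P_i\otimes1-1\otimes P_i.
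\]

\begin{Lem}\label{Lem:BRST}
The coefficient of the ghost vacuum identifies $H^0(\W\otimes N\otimes\Lambda)$ with $\W\star N$.
\end{Lem}

\begin{proof}
Filter by the number of $\psi^*$'s. What remains of the differential is the part with $n<0$, which is the Koszul differential computing $\operatorname{Tor}^{\LZ_-}(\W,N)$. By flatness, setting the $\psi$'s to zero is therefore a quasi-isomorphism onto the complex
\[
(\W\otimes_{\LZ_-}N)\otimes\textstyle\bigwedge[\psi^*_{i,(-n-1)}\mid n\geq0].
\]
Convergence is not an issue: by taking sums and unions we may replace $\W$ by $\W_{[\lam]}$ and assume that $N$ has weights bounded below, and then the filtration is finite in each weight. The zeroth cohomology of the last complex is the common kernel of the $p_{i,(n)}$, $n\geq0$.
\end{proof}

Suppose that the $\LZ$-module structure of $N$ comes from a vertex algebra homomorphism $\z\to N$. Then $Q_{(0)}$ is the zero mode of $Q=\sum_ip_i\psi_i^*$, so $\W\star N$ is a vertex algebra, functorially in $N$. The commutants of $\z$ in $\W$ and in $N$ map to it by $a\mapsto a\otimes\vac$ and $a\mapsto\vac\otimes a$, and the two maps agree on $\z$. In particular $\W\star N$ inherits the moment map of $\W$.

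\begin{Lem}\label{Lem:bound}
If $M\in\KL$ is ordinary, then $\ch(\W\star\Psi(M))\leq\ch M$ coefficientwise.
\end{Lem}

\begin{proof}
We may assume $M=M_{[\lam]}$. If $M$ has weights $\geq d$, then so does $\W\star\Psi(M)$, by Lemma \ref{Lem:simple} (1), \eqref{eq:inv} and \eqref{eq:lower}. By left exactness and \eqref{eq:devissage}, it now suffices to show that $E=\W\star\Psi(\Sim_\lam)$ is $\Sim_\lam$.

The algebra $\LZ$ acts on $E$ by scalars, and \eqref{eq:inv} gives $E^{t\g[t]}=V_\lam$, in weight $0$. Let $E'$ be a nonzero ordinary submodule of $E$. It contains $V_\lam$ and no other invariants, so its contragredient dual is generated in weight $0$ and is a quotient of $\Wey_{-w_0\lam}$. The modes of $a\in\Wey_0$ on the dual are the transposes of linear combinations of modes of the vectors $L_1^na$ \cite[\S5.2]{FHL}. Since $L_1\z\subset\z$, the algebra $\LZ$ acts on the dual by scalars. By Lemma \ref{Lem:simple} (2) the dual is simple. So every such $E'$ is the same copy of $\Sim_\lam$, and $E=\Sim_\lam$.
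\end{proof}

\begin{Pro}\label{Pro:delta}
There is a graded vertex algebra homomorphism $\delta\colon\D\to\W\star\W$ that carries $\pi_2$ to the moment map of the second factor.
\end{Pro}

\begin{proof}
Put $A=\W\star\W$. Applying Proposition \ref{Pro:W} (1) to both factors gives
\[
A^{t\g[t]\oplus t\g[t]}=\bigoplus_{\lam,\mu}V_\lam\otimes V_\mu\otimes(F_\lam\star F_\mu)\cong\bigoplus_\lam V_\lam\otimes V_\lam\otimes\z_\lam.
\]
By \eqref{eq:lower}, $A$ is nonnegatively graded, and $A_0=\bigoplus_\lam V_\lam\otimes V_\lam\otimes c_\lam$. Here $c_\lam\in F_\lam\otimes_{\LZ_-}F_\lam$ is the tensor of an isomorphism $F_\lam^\vee\cong F_\lam$, so it is nondegenerate modulo $\m$. For reasons of weight, the fields of $A_0$ commute, and the product ${}_{(-1)}$ makes $A_0$ a commutative associative algebra.

The form $\varphi\otimes\varphi$ descends to $\W\otimes_{\LZ_-}\W$. It satisfies \eqref{eq:point} on $A$, because its product with the coefficient of the ghost vacuum does so on $\W\otimes\W\otimes\Lambda$. Hence
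\[
\alpha\colon A_0\to\OO(G),\qquad \alpha(a)(g)=(\varphi\otimes\varphi)\bigl((1,g)a\bigr),
\]
is an algebra homomorphism. It carries the second action of $G$ to right translations. By Proposition \ref{Pro:W} (2), we have $\alpha(v\otimes v'\otimes c_\lam)(g)=\beta_\lam(v,gv')$ for a nondegenerate bilinear form $\beta_\lam$ on $V_\lam$. The Peter-Weyl theorem shows that $\alpha$ is bijective.

Thus $A_0\cong\OO(G)$ and the currents of the second factor satisfy \eqref{eq:relations}. They define a homomorphism $\D\to A$, which we precompose with the automorphism exchanging $\pi_1$ and $\pi_2$.
\end{proof}

\begin{Th}\label{Th:inverse}
For every vertex algebra object $V$ in $\KL$ there is a graded isomorphism of vertex algebra objects $V\cong\W\star\Psi(V)$. It sends $u\in V^{\g[t]}$ to $\vac\otimes[u]$.
\end{Th}

\begin{proof}
For $M\in\KL$, let $\eta_M$ be the composite
\begin{equation}\label{eq:eta}
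\begin{split}
M&\xrightarrow{\ \nu\ }(\D\otimes\theta^*M)^{\g[t]}\xrightarrow{\ \delta\ }\bigl((\W\star\W)\otimes\theta^*M\bigr)^{\g[t]}\\
&=\W\star\bigl((\W\otimes\theta^*M)^{\g[t]}\bigr)\longrightarrow\W\star(\W\circ M)\cong\W\star\Psi(M).
\end{split}
\end{equation}
The equality holds because $\W\star{?}$ is left exact and the $\g[t]$-invariants are the common kernel of a basis of $\g\oplus t\g$. The last isomorphism is \eqref{eq:cap}. The map $\eta_M$ is linear, graded and natural in $M$, and it sends an invariant vector $u$ to $\vac\otimes[u]$. If $M$ is a vertex algebra object, every step is a vertex algebra homomorphism.

\emph{Bijectivity.} The map $\eta_\D$ is injective, because $\D$ is simple and the target is nonzero by Proposition \ref{Pro:W} (1). Hence $\eta_M$ is injective for every ordinary submodule $M\subset\D$, and it is bijective by Lemma \ref{Lem:bound}. This applies to $\Wey_\lam\subset\D$ and to its maximal submodule. Left exactness then shows that $\eta_{\Sim_\lam}$ is injective.

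The kernel $K$ of $\eta_V$ is a graded ideal, so it is a submodule of $V$. By naturality and left exactness, $\eta$ vanishes on $K$ and on all its subquotients. Therefore $K$ has no simple subquotient, and $K=0$. Lemma \ref{Lem:bound}, applied to the ordinary submodules of $V$, shows that $\eta_V$ is also surjective.

\emph{Moment maps.} Take $V=\Wey_0$ first. The moment map of $\W\star\z$, followed by $\eta_{\Wey_0}^{-1}$, is a graded endomorphism of $\Wey_0$. It is induced by a Lie algebra map $\sigma\colon\g\to\g$ that preserves $\kappa_c$, so $\sigma$ is an automorphism. It fixes $\z$ pointwise, since $u\otimes\vac=\vac\otimes[u]$ for $u\in\z$. Hence $\sigma$ fixes the central character of every $V_\lam$, and so $\sigma=\operatorname{Ad}g$ for some $g\in G$. Now $g$ acts on $\W$ by an automorphism fixing $\z$, and so it acts on each $\W\star N$. By naturality with respect to $\Wey_0\to V$, the isomorphism $g\circ\eta_V$ respects the moment maps for every $V$.
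\end{proof}

\section{Chiral algebras of class $\mathcal{S}$ in genus zero}\label{sec:S}

Let $\I=\Psi(\W)$, with its standard homomorphism $\z\to\I$. Define
\[
\V_0=\I,\qquad \V_b=\W\star\V_{b-1}\quad(b\geq1).
\]
The first puncture of $\V_b$ comes from $\W$ and the others from $\V_{b-1}$. They all agree on $\z$, which provides the homomorphism $\z\to\V_b$ needed for the next step. We write $\Psi_k$ for the reduction at the $k$-th puncture.

Theorem \ref{Th:inverse} gives $\V_1\cong\W$, and then $\V_2\cong\W\star\Psi_1(\D)\cong\D$. This is \eqref{eq:initial}. Lemma \ref{Lem:exchange} lets us move $\Psi_b$ past the first $b-1$ factors, so
\begin{equation}\label{eq:close}
\Psi_b(\V_b)\cong\V_{b-1}\qquad(b\geq1),
\end{equation}
compatibly with the gradings and with the maps from $\z$.

\begin{Pro}\label{Pro:recognition}
A vertex algebra object $V$ in $\KL^{\otimes b}$ is isomorphic to $\V_b$ if and only if there is an isomorphism $\Psi_1\cdots\Psi_b(V)\cong\I$ that carries each of the $b$ homomorphisms from $\z$ to the standard one.
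\end{Pro}

\begin{proof}
Necessity follows from \eqref{eq:close}. Conversely, the $b$ actions of $\LZ$ agree after reduction, so they agree on $V$ because $\Psi$ is faithful. By induction on $b$, we have $\Psi_1(V)\cong\V_{b-1}$ compatibly with $\z$. Theorem \ref{Th:inverse} gives $V\cong\W\star\V_{b-1}$. All moment maps are respected, since the last $b-1$ of them take values in the $\g[t]$-invariants of the first.
\end{proof}

The criterion is symmetric in the punctures. Hence $\V_b$ is isomorphic to each of its relabelings, and \eqref{eq:close} holds at every puncture.

\begin{proof}[Proof of Theorem \ref{Th:main}]
\emph{Gluing.} Let $E^i$ be the left-hand side of \eqref{eq:gluing}, and close its $b+b'-2$ punctures. By Lemma \ref{Lem:exchange}, \eqref{eq:close} and \eqref{eq:cap}, the result is
\[
H^{\semiinf+i}(\affg_{-\kappa_\g},\g,\W\otimes\theta^*\W)\cong\delta_{i,0}\I.
\]
As $\Psi$ is faithful, $E^i=0$ for $i\neq0$. Each homomorphism from $\z$ comes from one of the two factors $\W$, and both are standard by the properties of \eqref{eq:cap}. Proposition \ref{Pro:recognition} gives $E^0\cong\V_{b+b'-2}$.

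\emph{Uniqueness.} Let $(\V'_b)$ be another family, and let $b\geq3$. The automorphism $\theta$ of the semi-infinite complex gives $M\circ N\cong N\circ M$. So \eqref{eq:gluing} and \eqref{eq:cap} show that closing the first or the last puncture of $\V'_b$ yields $\V'_{b-1}$. Closing from both ends, we can keep any two adjacent punctures and arrive at $\D$. Their actions of $\LZ$ agree on $\D$, hence on $\V'_b$ by faithfulness. Closing the last two punctures gives $\I$, and Proposition \ref{Pro:recognition} applies.

\emph{Conformal vector.} The conformal vector of $\W$ is the sum of that of $\D$, of $\partial\pi_1(\rho^\vee)$, and of that of ghosts of weights $(j_\alpha,1-j_\alpha)$, where $j_\alpha$ is the height of $\alpha\in\Delta_+$ \cite{KRW}. A pair of weights $(j,1-j)$ has central charge $-12j^2+12j-2$. The second term contributes $-12\kappa_c(\rho^\vee,\rho^\vee)=12\sum j_\alpha^2$. Since $\sum j_\alpha=2\langle\rho,\rho^\vee\rangle$, we get
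\[
c_\W=\dim\g+r+24\langle\rho,\rho^\vee\rangle.
\]
The currents $\pi_2(x)$ remain primary of weight $1$. Similarly, $\sum d_i(d_i+1)=2\sum j_\alpha$ gives $c_\Lambda=-2r-48\langle\rho,\rho^\vee\rangle$.

Assume that $\V_{b-1}$ is conformal, with primary currents of weight $1$ at its first puncture. Then the $L_n$, $n\geq-1$, act on the images of $\z$ in $\W$ and in $\V_{b-1}$ as they do in $\Wey_0$. The constants in \eqref{eq:primary} cancel in $p_i=P_i\otimes1-1\otimes P_i$, so $p_i$ is primary. Thus $Q$ is primary of weight $1$ for the sum $\omega$ of the three conformal vectors of $\W\otimes\V_{b-1}\otimes\Lambda$. Skew-symmetry gives $Q_{(0)}\omega=-\partial Q+\partial Q=0$. The class of $\omega$ is a conformal vector of $\V_b$ that induces its grading, and the currents of $\W$ are primary for it. The central charge is $bc_\W+(b-1)c_\Lambda$, which is \eqref{eq:cc}.

\emph{Simplicity.} Ideals of a conformal vertex algebra are graded. We know that $\V_2$ is simple. If $b\geq3$ and $K$ is a nonzero ideal of $\V_b$, then $\Psi_b(K)$ is a nonzero ideal of $\V_{b-1}$. By induction $\Psi_b(\V_b/K)=0$, so $K=\V_b$.

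Now let $K$ be a nonzero ideal of $\W$. By \eqref{eq:lower} and Proposition \ref{Pro:W} (1), there is a nonzero $\LZ$-linear map $F_\lam\to K$ for some $\lam$. By \eqref{eq:inv}, the kernel $\W\star K$ of the homomorphism $\D\cong\W\star\W\to\W\star(\W/K)$ is nonzero. This homomorphism therefore kills the vacuum, and Proposition \ref{Pro:W} (1) gives $\W/K=0$.

\emph{Character.} Let $\xi_b$ be the character of $(\V_b)_{[\lam]}$. Lemma \ref{Lem:simple} (3) for $M=\Wey_\lam$ says that $\ch\Wey_\lam=\ch\z_\lam\cdot\ch\Sim_\lam$. Apply the same lemma to each weight space of $T^{b-1}$ in $(\V_b)_{[\lam]}$. With \eqref{eq:close}, this gives
\[
\xi_b=\frac{q^{|\lam|}\ch\Wey_\lam(q,z_b)}{\ch\z_\lam}\;\xi_{b-1}.
\]
The module $\D=\Ind\OO(J)$ is filtered by Weyl modules for $\pi_1$. Since $\OO(J)=\OO(G)\otimes\operatorname{Sym}(t\g[t])^*$, the multiplicity space of $\Wey_\lam$ has character $\ch\Wey_\lam(q,z_2)$. So $\xi_2=\ch\Wey_\lam(q,z_1)\ch\Wey_\lam(q,z_2)$, and Theorem \ref{Th:DS} (2) shows that $\xi_b$ is the $\lam$-th summand of \eqref{eq:char} for all $b\geq1$. Its lowest term is $q^{(b-2)|\lam|}\prod_k\tr_{V_\lam}(z_k)$. Hence $\V_b$ is conical for $b\geq3$.
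\end{proof}

\begin{Rem}\label{Rem:theta}
The automorphism $\theta$ preserves $\chi$, so it acts on $\D$, $\W$ and $\I$ compatibly with its action on $\z$. By Proposition \ref{Pro:recognition}, composing all the moment maps of $\V_b$ with $\theta$ gives an isomorphic object. Deleting $\theta^*$ from \eqref{eq:gluing} therefore does not change the vertex algebra on the left. Composing only the even-numbered moment maps with $\theta$ gives the untwisted normalization, in which $\V_2=(\D,\pi_L,\pi_R)$ and the last puncture is glued to the first without $\theta$. For a family satisfying these untwisted conditions, closing from both ends again yields $\D$. After its even-numbered moment maps are twisted, Proposition \ref{Pro:recognition} applies, so uniqueness holds in this form too.
\end{Rem}

\end{document}
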